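\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\FF}[1]{\mathbb F_{#1}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\RR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Minimal bases for primitive groups in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $G$ be a primitive permutation group of degree $n$, given by
  generators. Then a base for $G$ of minimal size can be found by a
  deterministic algorithm in time polynomial in $n$. For arbitrary
  permutation groups this problem is NP-hard by a theorem of Blaha.
  It follows that a base of minimal size for an irreducible linear
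  group on a finite vector space $V$ can be found in time polynomial
  in $|V|$. We also show that, outside two explicit families, the
  minimal base size of $G$ exceeds $\log|G|/\log n$ by at most an
  absolute constant.
\end{abstract}
\maketitle

\section{Introduction}
A base for a finite permutation group $G\leq\sym(\Omega)$ is a tuple
of points of $\Omega$ whose stabilizer in $G$ is trivial. The least
length of a base is denoted by $b(G)$. If $n=|\Omega|$, then
$b(G)\geq\log|G|/\log n$.

Upper bounds for $b(G)$ are well understood when $G$ is primitive.
\'A.~Seress \cite{Se} proved that $b(G)\leq4$ if $G$ is solvable, and
Z.~Halasi and A.~Mar\'oti \cite{HM} extended this to $p$-solvable
affine groups in characteristic $p$. Pyber's conjecture, that
$b(G)=O(\log|G|/\log n)$ for all primitive groups, was settled by
H.~Duyan, Halasi and Mar\'oti \cite{DHM}, and an explicit bound was
given by Halasi, M.W.~Liebeck and Mar\'oti \cite{HLM}.

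The exact value of $b(G)$ is harder to reach. It is known for some
families, such as the groups of diagonal type \cite{Hu} and the
symmetric groups acting on subsets \cite{dVRD,MS}. For groups of
product type see \cite{BH}. In general, K.D.~Blaha \cite{Bl} showed
that computing $b(G)$ from generators of a permutation group is
NP-hard, and that the greedy algorithm finds a base of size
$O(b(G)\log\log n)$. P.J.~Cameron \cite{Ca} conjectured that for
primitive groups the greedy algorithm loses only a constant factor
(see \cite{HRD} for recent work). Exhaustive search takes about
$n^{b(G)}$ steps. This is polynomial for the groups in \cite{Se,HM},
but the bound of Liebeck \cite{Li} only makes it $n^{O(\log n)}$, even
when the so-called large base groups are excluded. We are not aware of
a published polynomial-time algorithm that approximates $b(G)$ within
a constant factor for all primitive groups.

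The following theorem shows that the problem can be solved exactly.

\begin{thm}\label{main}
  There is a deterministic polynomial-time algorithm which, given
  generators of a primitive permutation group $G$, finds a base for
  $G$ of size $b(G)$.
\end{thm}

In the affine case this reads as follows.

\begin{thm}\label{linear}
  Let $V$ be a finite vector space and let $G\leq GL(V)$ be an
  irreducible group, given by generators. Then a base for $G$ on $V$
  of size $b(G)$ can be found deterministically in time polynomial in
  $|V|$ and the number of generators.
\end{thm}

The starting point is that bases of size $m$ can be searched for in
time roughly $n^m/|G|$ rather than $n^m$. This is polynomial as long
as $b(G)$ is within an additive constant of the trivial lower bound.
The next theorem says when this happens. The two types mentioned in it
are defined in Section~\ref{sec:prelim}.

\begin{thm}\label{structure}
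  There is an absolute constant $C$ with the following property. Let
  $G$ be a primitive group of degree $n$ with non-Abelian socle, or an
  irreducible linear group on a vector space of size $n$. Then
  \[b(G)\leq\frac{\log|G|}{\log n}+C,\]
  unless $K^k\leq G\leq H\wr S_k$ in product action on $\Gamma^k$,
  where $G$ is transitive on the $k\geq1$ coordinates and
  $(H,K,\Gamma)$ is of subset type or of classical type.
\end{thm}

We note that both families are needed. For $S_t$ acting on pairs the
base size is about $2t/3$ while $\log|G|/\log n$ is about $t/2$, and
for $Sp_d(q)$ acting on vectors the two quantities are $d$ and about
$d/2$. For these families no formula for $b(G)$ is sought. Instead we
show that a base, if one of the given size exists, can be assembled
coordinate by coordinate from a short list of tuples.

The proofs depend on the classification of finite simple groups. The
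exponent in the running time is large, and we have not tried to reduce
it. The algorithm is not the greedy one, so Theorem~\ref{main} does
not decide Cameron's conjecture.

\section{Preliminaries}\label{sec:prelim}
Logarithms are to base $2$ and implied constants are absolute. We fix
the constant $c=1000$. For a group $G$ of degree $n$ put
$\eps(G)=b(G)-\log|G|/\log n$. A colouring of $\{1,\ldots,k\}$ is
distinguishing for $S\leq S_k$ if only the identity preserves it, and
$D(S)$ is the least number of colours in such a colouring.

Orders, membership, orbits, pointwise stabilizers, the equivalence of
two tuples under the group, socles and components can be computed in
deterministic polynomial time for permutation groups \cite{KLu,SeB}.
Every finite simple group $T$ is $2$-generated, so
$|\Aut(T)|\leq|T|^2$. We also use the following results.

\begin{thm}\label{known}\leavevmode
\begin{enumerate}
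\item \cite[Theorem 1.1]{HLM} A primitive group $G$ of degree $n$ has
  $b(G)\leq2\log|G|/\log n+24$. In particular, a primitive or
  irreducible linear group whose order is polynomially bounded in its
  degree has a base of bounded size.
\item \cite{DHM} A transitive group $S\leq S_k$ has
  $D(S)\leq48|S|^{1/k}$.
\item \cite{LS1} An almost simple primitive group has a base of
  bounded size, unless it is an alternating or symmetric group on
  subsets or partitions, or a classical group in a subspace action.
  For $S_t$ acting on partitions, $\eps(S_t)=O(1)$
  \cite[Section 2.2]{HLM}.
\item \cite[Theorem 1]{LL} Let $G\leq GL_d(q)$ and let the layer $E(G)$
  be quasisimple and absolutely irreducible. Then $b(G)\leq6$, unless
  $E(G)$ is an alternating group on its fully deleted permutation
  module or a classical group of dimension $d$ over a subfield of
  $\FF q$.
\item \cite{PS} A primitive group of degree $t$ not containing $A_t$
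  has order at most $4^t$.
\item \cite{Ka} Given a simple alternating or classical group
  $K\leq\sym(\Gamma)$ with $|K|>|\Gamma|^8$, its natural action on a
  set, or its projective action on its natural module, can be found in
  deterministic polynomial time.
\end{enumerate}
\end{thm}

Let $F$ be a finite field or the ring $\FF q\times\FF q$. Let $N=F^d$
carry a non-degenerate alternating, Hermitian or quadratic form. The
associated sesquilinear form is written $(\ ,\ )$, and the associated
involution of $F$, possibly trivial, is $a\mapsto\bar a$. If
$F=\FF q\times\FF q$, then the involution interchanges the factors,
$N$ is the direct sum of $\FF q^d$ and its dual, and the form is the
Hermitian form $((u,\phi),(u',\phi'))=(\phi'(u),\phi(u'))$. Let $Q$ be
the corresponding group $Sp(N)$, $SU(N)$, $\Omega(N)$ or, in the last
case, $SL_d(q)$.

A \emph{semisimilarity} is a $\sigma$-semilinear bijection $g$ of $N$
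with $(gx,gy)=\lambda(x,y)^\sigma$ for some unit $\lambda$, which
transforms the quadratic form in the same way if there is one. For
$d\geq c$, every automorphism of $Q/Z(Q)$ is induced by a
semisimilarity; see \cite{KL}. A \emph{subspace of rank $s$} is a free
submodule of rank $s$. A \emph{frame} is a column of $s$ vectors, so
$s\times s$ matrices act on frames from the left. A frame is
\emph{independent} if its entries are linearly independent.

Let $K\trianglelefteq H\leq\sym(\Gamma)$. We say that $(H,K,\Gamma)$
is of \emph{subset type} if $K=A_t$, $H\leq S_t$ and $\Gamma$ is the
set of $r$-subsets of a $t$-set, with $t\geq c$ and $1\leq r<t/2$. It
is of \emph{classical type} if $d\geq cs$, the group $K$ is induced by
$Q$, and one of the following holds.
\begin{enumerate}
\item[(C1)] $\Gamma$ is the set of all subspaces of rank $s$ isometric
  to a given one, and $H$ is induced by semisimilarities.
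\item[(C2)] $\Gamma=N^s$ is the set of all frames, and the elements of
  $H$ have the form $x\mapsto h\,g(x)$ with $h\in GL_s(F)$ and $g$ a
  semisimilarity.
\item[(C3)] $Q=Sp_d(q)$ with $q$ even, $s=1$, the set $\Gamma$ is a
  $Q$-orbit of quadratic forms polarizing to $(\ ,\ )$, and $H$ is
  induced by semisimilarities.
\end{enumerate}

The next lemma is the basic search procedure.

\begin{lem}\label{search}
  Let $G\leq\sym(\Omega)$, $n=|\Omega|$ and $B\geq1$. Representatives
  of the $G$-orbits of $m$-tuples whose stabilizer has order at most
  $B$ can be listed in time $(nm)^{O(1)}(1+Bn^m/|G|)$.
\end{lem}
\begin{proof}
  Call a $j$-tuple $\alpha$ promising if $|G_\alpha|\leq Bn^{m-j}$.
  Initial segments of promising tuples are promising. An orbit of
  promising $j$-tuples has size at least $|G|/(Bn^{m-j})$, so there
  are at most $Bn^m/|G|$ such orbits for each $j$. Given
  representatives of length $j$, extend each representative $\alpha$
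  by one point from every $G_\alpha$-orbit and keep the promising
  tuples. These are representatives of length $j+1$.
\end{proof}

\begin{cor}\label{colour}
  For a transitive group $S\leq S_k$, a distinguishing colouring with
  $D(S)$ colours can be found in time $2^{O(k)}$.
\end{cor}
\begin{proof}
  A colouring with colours in $\{0,1\}^j$ is a $j$-tuple of subsets.
  Apply Lemma~\ref{search} with $B=1$ to the action of $S$ on subsets,
  for $j=0,1,\ldots$, until a regular orbit appears. At that stage
  $2^j<2D(S)$, so $2^{jk}/|S|\leq96^k$ by Theorem~\ref{known}(2).
  Among the colourings listed take one with the fewest colours.
\end{proof}

The use of colourings in the following lemma is standard; compare
\cite{BC,DHM}.

\begin{lem}\label{wreath}
  Let $G\leq H\wr S_k$ act on $\Gamma^k$, with transitive image $S$ in
  $S_k$.
  \begin{enumerate}
  \item Suppose that there are $u$ points whose stabilizer $L$ has the
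    following property: an element of $L$ fixing a coordinate acts
    trivially on the corresponding factor $\Gamma$. Then
    $\eps(G)\leq u+7$.
  \item If $K\leq H$ and $K^k\leq G$, then
    $\eps(G)\leq b(H)-\log|K|/\log|\Gamma|+7$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Put $n=|\Gamma|^k$. In (1) we may identify the factors along each
  $L$-orbit so that $L$ merely permutes the coordinates. Take a
  distinguishing colouring for $S$ with colours in $\Gamma^j$, where
  \[j=\lceil\log D(S)/\log|\Gamma|\rceil\leq\log|S|/\log n+7.\]
  It is a $j$-tuple of points of $\Gamma^k$, and its stabilizer in $L$
  is trivial. Hence $b(G)\leq u+\log|S|/\log n+7$, which gives (1).
  For (2), apply this inequality to the points
  $(\omega,\ldots,\omega)$, where $\omega$ runs through a base for
  $H$, and use $|G|\geq|K|^k|S|$.
\end{proof}

\section{Special bases in linear groups}
Let $A$ be the nilpotent Jordan block of size $s$ and let $B$ be its
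transpose. These generate the full matrix algebra. Let $\zeta$ be a
primitive element of $F$ if $F$ is a field, and let
$\zeta=(\zeta_0,0)$ with $\zeta_0$ primitive otherwise. If $\sigma$ is
an automorphism of $F$ commuting with the involution and
$X\in GL_s(F)$, then
\begin{equation}\label{rigid}
  XPX^{-1}=P^\sigma\text{ for }P=\zeta I,A,B
  \quad\Longrightarrow\quad\sigma=1\text{ and $X$ is scalar}.
\end{equation}

The first lemma is a semilinear version of a construction in
\cite[Section 3.1]{HLM}.

\begin{lem}\label{SL}
  Let $d\geq cs$. Let $H$ be $P\Gamma L_d(q)$ acting on
  $s$-dimensional subspaces, or the group of all maps
  $x\mapsto h\,g(x)$ on $(\FF q^d)^s$ with $h\in GL_s(q)$ and
  $g\in\Gamma L_d(q)$. If $\Gamma$ is the set acted on, then
  $b(H)\leq\log|PSL_d(q)|/\log|\Gamma|+7$.
\end{lem}
\begin{proof}
  Write $d=as+r$ with $0\leq r<s$, and split a basis into frames
  $e_1,\ldots,e_a$ and vectors $u_1,\ldots,u_r$. Suppose that
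  $g\in\Gamma L_d(q)$ stabilizes the spans of the frames $e_i$,
  $\sum e_i$ and $e_1+Pe_2$ for $P=\zeta I,A,B$. Then $g$ acts by the
  same matrix on every $e_i$. By \eqref{rigid} it is linear and acts
  on all the $e_i$ as one scalar $\mu$. Suppose that $g$ also
  stabilizes
  \[\langle u_1,\ldots,u_r,e_{1,r+1},\ldots,e_{1,s}\rangle
  \ \text{ and }\
  \langle u_1+e_{2,1},\ldots,u_r+e_{2,r},e_{2,r+1},\ldots,e_{2,s}\rangle.\]
  Then $(g-\mu)u_j$ lies in both subspaces, so it is zero and $g=\mu$.
  These $a+6$ subspaces, or frames spanning them, form a base for $H$.
  Finally $|PSL_d(q)|\geq q^{d^2-d}$ and $|\Gamma|\leq q^{sd}$.
\end{proof}

\begin{lem}\label{Alt}
  Let $N$ be the fully deleted permutation module for $S_t$ over
  $\FF p$, and let $H=S_t\times GL_s(p)$ act on $U=N^s$. If
  $t\geq p^{cs/2}$, then $b(H)\leq\log|A_t|/\log|U|+6$.
\end{lem}
\begin{proof}
  The elements of $U$ are the functions $\{1,\ldots,t\}\to\FF p^s$
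  with sum zero, taken modulo constants if $p\mid t$. Let $f_0$ take
  the $i$th basis vector on exactly $pi$ points, for $1\leq i\leq s$,
  and vanish elsewhere. Its fibres have distinct sizes, so the
  stabilizer of $f_0$ lies in $S_t$. For $v\neq0$, a permutation fixing
  $(v,-v,0,\ldots,0)$ and $(0,v,-v,0,\ldots,0)$ fixes the point $1$.
  Now take $j=\lceil\log t/(s\log p)\rceil$ functions which together
  separate the points $2,\ldots,t$, with values at $1$ chosen to make
  the sums zero. We obtain a base of size $j+3$, while
  $\log|A_t|/\log|U|\geq\log t/(s\log p)-2$.
\end{proof}

Now let $N$ carry a form as in Section~\ref{sec:prelim}. For frames
$x,y$ let $(x,y)$ be the matrix of products of their entries. The
\emph{shape} of a frame is the form on $F^s$ obtained by pulling back
the alternating, Hermitian or quadratic form of $N$. The shape of a sum
of orthogonal frames is the sum of their shapes. Call $e,f$ a
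\emph{hyperbolic pair of frames} if both have shape zero and
$(e,f)=I$. Every shape then occurs as the shape of $e+Xf$ for some
matrix $X$, and all such frames are independent. The same holds for
columns of any length.

A tuple of independent frames is \emph{rigid for} a subspace $U$ if the
frames span $U$, and every semisimilarity which stabilizes the span of
each frame is linear and acts on $U$ as a scalar.

\begin{lem}\label{frames}
  Let $d\geq cs$, let $\tau$ be a shape, and let $U\leq N$ be a
  subspace of rank $r\geq d-2$. Put $m_0=\lceil r/s\rceil$, and
  consider the $m_0$-tuples of frames of shape $\tau$ which are rigid
  for $U$.
  \begin{enumerate}
  \item There are at least $|F|^{d^2-O(sd)}$ such tuples.
  \item There are $2^{m_0-11}$ such tuples, no two of which have
    orthogonal frames in the same pairs of positions. Each of them can
    be constructed in time $|N|^{O(1)}$.
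  \end{enumerate}
\end{lem}
\begin{proof}
  The subspace $U$ contains at least $(d-6)/2\geq8s$ mutually
  orthogonal hyperbolic planes. Choose orthogonal hyperbolic pairs of
  frames $e,f$ and $e',f'$ in $U$. Let $N_0$ be their span, and write
  $U=N_0\perp U_1$. Choose $X$ so that $z=e+Xf$ and $z'=e'+Xf'$ have
  shape $\tau$. The frames
  \[x_1=z,\qquad x_2=z+e',\qquad x_3=z+f',\qquad x_4=z'+f\]
  have shape $\tau$ and together form a basis of $N_0$. As $N_0$ is
  non-degenerate, it contains a frame $w$ with $(w,x_a)=I$ for
  $1\leq a\leq4$.

  Since $U_1$ contains $6s$ orthogonal hyperbolic planes, it contains
  jointly independent frames $y_1,\ldots,y_6$ with any prescribed
  shapes and mutual products. Choose them so that $v_1=w+y_1$ and
  $v_b=y_b$ $(2\leq b\leq6)$ have shape $\tau$ and
  \[(v_1,v_b)=(v_2,v_3)=I,\quad(v_2,v_4)=\zeta I,\quad
  (v_2,v_5)=A,\quad(v_2,v_6)=B.\]
  Extend $y_1,\ldots,y_6$ in any way to a basis of $U_1$. Cut the new
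  vectors into frames $y_7,\ldots,y_\ell$, filling up the last one with
  zeros; here $\ell=m_0-4$. For $i\geq7$ put $v_i=e+X_if+y_i$, with
  $X_i$ chosen so that $v_i$ has shape $\tau$. The frames
  $x_1,\ldots,x_4,v_1,\ldots,v_\ell$ are each independent, and they
  span $U$.

  Let a semisimilarity $g$, with parameters $\lambda$ and $\sigma$,
  stabilize the span of each of them. Write $g(v_i)=g_iv_i$ with
  $g_i\in GL_s(F)$. Then
  $g_i(v_i,v_j)\bar g_j^{\,T}=\lambda(v_i,v_j)^\sigma$. The products
  equal to $I$ give $g_1=\cdots=g_6$ and $g_1\bar g_1^{\,T}=\lambda I$.
  By \eqref{rigid}, the other three products give $\sigma=1$ and
  $g_1=\mu I$, where $\mu\bar\mu=\lambda$. From $(v_1,x_a)=I$ we get
  $g(x_a)=\mu x_a$, so $g$ acts as $\mu$ on $N_0$. For $i\geq7$ it
  follows that $(g_i-\mu I)(v_i,x)=0$ for every frame $x$ in $N_0$.
  Thus $(g_i-\mu I)(e+X_if)=0$, and $g_i=\mu I$. This proves rigidity.

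  There are at least $|F|^{(r-4s)(r-10s)}/16$ ways to extend the basis,
  and different extensions give different tuples. This proves (1). For
  $7\leq i<\ell$ we may add a matrix multiple of $y_2$ to $y_i$ so that
  $(v_i,v_3)=(y_i,y_3)$ is $0$ or $I$, as we please. The construction
  needs only linear algebra and searches through pairs of vectors.
  This proves (2).
\end{proof}

\section{Primitive linear groups}
In this section and the next we prove Theorem~\ref{structure} for
linear groups. An irreducible group over $\FF q$ is a direct sum of
isomorphic irreducible modules over the prime field $\FF p$. It becomes
irreducible over $\FF p$ when all scalars are adjoined, and adjoining
scalars changes $b(G)$ and $\log|G|/\log n$ by at most $1$. We first
treat groups which are irreducible over $\FF p$, and return to the
general case at the end of Section~\ref{sec:imprim}.

Call an irreducible group $H\leq GL(U)$ over $\FF p$ \emph{natural} if
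it normalizes a quasisimple group $Q\leq GL(U)$ such that the following
hold for $T=Q/Z(Q)$.
\begin{enumerate}
\item[(N1)] $Q$ is alternating, or classical in characteristic $p$, and
  $U\cong N^s$. Here $N$ is the fully deleted permutation module or the
  natural module. If $Q=SL_d(q)$, then $N$ may also be the sum of the
  natural module and its dual.
\item[(N2)] $H$ induces all inner automorphisms of $T$.
\item[(N3)] $|T|\geq|U|^c$.
\end{enumerate}
Put $F=\End_Q(N)$ and let $d$ be the rank of $N$ over $F$. Since
$|T|\leq|F|^{d^2}$, condition (N3) gives $d\geq cs$. If $Q=A_t$, it
gives $t\geq p^{cs/2}$. The centralizer of $Q$ in $GL(U)$ is
$GL_s(F)$, of order at most $|U|<|T|$. The normalizer consists of maps
$x\mapsto h\,g(x)$ with $h\in GL_s(F)$. Here $g$ is a permutation if
$Q$ is alternating, a semilinear map if $Q=SL_d(q)$ and $N$ is its
natural module, and a semisimilarity otherwise.

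Results of the following kind appear in \cite{LS2,JP}. We include a
proof of the form that we need.

\begin{lem}\label{primitive}
  If $H\leq GL(W)$ is irreducible and primitive over $\FF p$, then
  $|H|\leq|W|^{2c+9}$ or $H$ is natural.
\end{lem}
\begin{proof}
  Let $E$ be a subfield of $\End(W)$ which is maximal subject to being
  normalized by $H$. We may assume that $\dim_EW>1$. Write
  $\End_E(W)=A_1\otimes\cdots\otimes A_r$, where the
  $A_i\cong M_{n_i}(E)$ are normalized by $H$, we have
  $n_1\geq\cdots\geq n_r\geq2$, and $r$ is as large as possible. Let
  $H_1$ be the image of $C_H(E)$ in $PGL_{n_1}(E)$. Since
  $\sum_{i\geq2}n_i^2\leq\dim_EW$, we have $|H|\leq|W|^3|H_1|$. So we
  may assume that $|H_1|>|W|^6$.

  Let $L\leq A_1^\times$ be the preimage of a minimal non-trivial
  $H$-invariant subgroup of $H_1$. The group $HL$ is primitive, so by
  Clifford's theorem the span of $L$ is a simple algebra. Its centre is
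  $E$ by the choice of $E$, and it equals $A_1$ by the choice of $r$.
  Thus $L$ is absolutely irreducible on $E^{n_1}$.

  Suppose that $L/E^\times$ is Abelian. Its elements afford distinct
  characters of $L$ under conjugation, so their representatives are
  linearly independent and $|L/E^\times|\leq n_1^2$. The centralizer of
  $L/E^\times$ in $H_1$ embeds in
  $\operatorname{Hom}(L/E^\times,E^\times)$. Hence
  $|H_1|\leq n_1^{2+4\log n_1}\leq|W|^6$, a contradiction.

  So $L/E^\times\cong T^t$ with $T$ non-Abelian simple, and
  $H_1\leq\Aut(T)\wr S_t$. The $t$ components of $L$ span commuting
  central simple $E$-algebras of the same degree $a\geq2$. Therefore
  $n_1=a^t$ and $|T|\leq|E|^{a^2}$. If $t\geq2$, then
  $|H_1|\leq|E|^{2ta^2}t!\leq|W|^6$, again a contradiction. Thus
  $Q=L'$ is quasisimple. Theorem~\ref{known}(4), applied to the
  preimage of $H_1$, gives (N1), and (N2) is clear. Finally
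  $|H|\leq|W|^3|T|^2$, so (N3) holds if $|H|>|W|^{2c+9}$.
\end{proof}

\section{Imprimitive linear groups}\label{sec:imprim}
Let $G\leq GL(V)$ be irreducible over $\FF p$. By a \emph{summand} we
mean a subspace whose translates under $G$ form a direct decomposition
of $V$; the space $V$ itself is allowed. The group induced on a summand
by its stabilizer is irreducible. If this group has a base of bounded
size, then $\eps(G)=O(1)$ by Lemma~\ref{wreath}(2) with $K=1$.

A minimal summand carries a primitive group. By Lemma~\ref{primitive}
and Theorem~\ref{known}(1) we may therefore assume that some summand
carries a natural group. Choose such a summand $U$ of largest
dimension, with induced group $H$ and with $Q,T,N,F,d,s$ as above. Let
$V=U_1\oplus\cdots\oplus U_k$ be the decomposition, with $U_1=U$. Let
$Q_i\leq GL(U_i)$ be the corresponding conjugates of $Q$, and put
$T_i=Q_i/Z(Q_i)$. Then $G$ normalizes $Q_1\times\cdots\times Q_k$.

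\begin{prop}\label{local}
  Either $\eps(G)=O(1)$ or $Q_1\times\cdots\times Q_k\leq G$.
\end{prop}
\begin{proof}
  Take a maximal chain of subgroups $G_0<\cdots<G_h=G$, where $G_0$ is
  the stabilizer of $U$. Let $V_j$ be the sum of the translates of $U$
  under $G_j$, and let $H_j$ be the group induced by $G_j$ on the
  summand $V_j$. Let $M_j$ be the product of the $T_i$ with
  $U_i\leq V_j$, and let $\bar H_j$ be the image of $H_j$ in
  $\Aut(M_j)$. The kernel of $H_j\to\bar H_j$ lies in a direct power of
  $GL_s(F)$ and has order at most $|V_j|$. By (N2) we have
  $M_0\leq\bar H_0$.

  Suppose first that $M_h\leq\bar H_h$, and let $X$ be the preimage of
  $M_h$ in $G$. The quotient of $X$ by $X\cap\prod Q_i$ is a section of
  $GL_s(F)^k$, so it has no composition factor $T$. Hence
  $X\cap\prod Q_i$ maps onto $M_h$, and $\prod Q_i\leq G$.

  Otherwise let $j$ be least with $M_j\not\leq\bar H_j$, and put
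  $R=M_j\cap\bar H_j$. By (N2) and transitivity, $R$ is either trivial
  or a proper subdirect subgroup of $M_j$.

  Assume that $R=1$. The group $\bar H_j$ permutes the $t$ translates
  of $V_{j-1}$ in $V_j$ primitively. We claim that the kernel $L$ of
  this action is trivial. The group $M_{j-1}$ is a minimal normal
  subgroup of $\bar H_{j-1}$ with trivial centralizer. So if $L\neq1$,
  then the projection of $L$ to $\bar H_{j-1}$ contains $M_{j-1}$, and
  every minimal normal subgroup of this projection lies in $M_{j-1}$.
  The same holds for the other $t-1$ projections. Thus a minimal normal
  subgroup of $L$ lies in $M_j$, contrary to $R=1$. Therefore
  $\bar H_j$ is a primitive group of degree $t$ whose point stabilizer
  has $T$ as a composition factor. If it does not contain $A_t$, then
  $|\bar H_j|\leq4^t\leq|V_j|^2$. If it does, then $T\cong A_{t-1}$, so
  $|U|\geq t$ and $|\bar H_j|\leq t^t\leq|V_j|$. In both cases
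  $|H_j|\leq|V_j|^3$, so $b(H_j)$ is bounded and $\eps(G)=O(1)$.

  Now assume that $R$ is a proper subdirect subgroup. Then $R$ is a
  direct product of diagonal subgroups, supported on the parts of a
  $G_j$-invariant partition of the factors. Let $U'>U$ be the sum of
  the $U_i$ in the part containing $U$. This is a summand. The group
  $H'$ induced on it normalizes a diagonal copy $Q'$ of $Q$ and induces
  all inner automorphisms of $Q'$. As a $Q'$-module, each $U_i\leq U'$
  is isomorphic to $U$ or to its dual. Since $H'$ is irreducible, at
  least half of them are isomorphic to $U$, and (N1) holds for $U'$. By
  the choice of $U$ condition (N3) must fail, so $|T|<|U'|^c$.

  Let $U''$ be a sum of as few as possible of the $U_i\leq U'$
  isomorphic to $U$, subject to $|T|<|U''|^{2c}$. Then
  \[|U''|\leq|U|\,|T|^{1/(2c)}\leq|T|^{3/(2c)}\leq|F|^{d^2},\]
  so the multiplicity of $N$ in $U''$ is at most $d$. Hence the
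  normalizer $Y$ of $Q'$ in $GL(U'')$ has order at most
  $|T|^2|U''|\leq|U''|^{4c+1}$. It is irreducible, since it contains
  $H\otimes GL_a(p)$ when $U''\cong U^a$. So $b(Y)$ is bounded.

  Take the following vectors of $U'$: a vector whose non-zero
  components are exactly those in $U''$; a minimal base for $Y$ in
  $U''$; and a vector all of whose components are independent frames.
  An element of $H'$ fixing them stabilizes $U''$ and acts trivially on
  it, so it centralizes $Q'$. If it also stabilizes some $U_i$, then it
  acts there as an element of $GL_s(F)$ fixing an independent frame,
  that is, trivially. Copy these vectors to every translate of $U'$ by
  elements of $G$, and add up corresponding copies. We obtain a bounded
  number of vectors satisfying the hypothesis of Lemma~\ref{wreath}(1)
  for $V=\bigoplus U_i$. Thus $\eps(G)=O(1)$.
\end{proof}

So we may assume that $Q^k\leq G\leq H\wr S_k$ acts on $U^k$. If $Q$ is
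alternating, or if $Q=SL_d(q)$ and $N$ is its natural module, then
$\eps(G)=O(1)$ by Lemmas~\ref{Alt}, \ref{SL} and \ref{wreath}(2).
Otherwise $(H,Q,U)$ is of type (C2).

Finally let $G$ be irreducible over $\FF q$, and let $Z$ be the group
of scalars. We apply the above to $GZ$. Since $b(G)\leq b(GZ)$ and
$|Z|<|V|$, we have $\eps(G)\leq\eps(GZ)+1$. If $Q^k\leq GZ$, then
$Q^k\leq(GZ)'\leq G$. Moreover $Z$ centralizes $Q^k$, so $G$ is still
transitive on the $U_i$. This proves Theorem~\ref{structure} for linear
groups.

\section{Groups with non-Abelian socle}
Let $G$ be a primitive group with non-Abelian socle. By the
O'Nan--Scott theorem \cite{LPS} we have $G\leq H\wr S_k$ acting on
$\Gamma^k$, with $G$ transitive on the $k\geq1$ coordinates, in one of
two ways. Either $H$ is an almost simple primitive group with socle $K$
and $K^k$ is the socle of $G$, or
$H=T^t.(\operatorname{Out}(T)\times S_t)$ is of diagonal type with
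$t\geq2$. Twisted wreath products are included under $t=2$.

Let $H$ be almost simple. By Lemma~\ref{wreath}(2) we are done if
$b(H)\leq\log|K|/\log|\Gamma|+O(1)$. By Theorem~\ref{known}(3) this
leaves the actions on subsets, where we may assume that the degree of
$K$ is at least $c$, and the subspace actions. Consider a subspace
action in dimension $d$, on subspaces of dimension $s\leq d/2$, on
pairs of dimensions $s$ and $d-s$, or on quadratic forms (where we put
$s=1$). If $d<cs$, then $|H|\leq|\Gamma|^{O(1)}$ and $b(H)$ is bounded.
So let $d\geq cs$. The action of a linear group on subspaces is covered
by Lemma~\ref{SL}. A pair $X,X'$ of dimensions $s$ and $d-s$
corresponds to the sum of $X$ and the annihilator of $X'$, which is a
subspace of rank $s$ over $\FF q\times\FF q$. By Witt's theorem, and
because $d\geq cs$, the group $K$ is transitive on each isometry class
of subspaces of rank $s$. So the remaining actions are of type (C1) or
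(C3).

Now let $H$ be of diagonal type. If $t=2$, then $|H|\leq|\Gamma|^4$ and
$b(H)$ is bounded. Let $t\geq3$. (For $k=1$ the bound below follows
from \cite{Fa}.) The group $G$ induces a transitive group $P$ on the
set $\Delta$ of the $tk$ simple factors of its socle, which is divided
into $k$ blocks of size $t$. The points are the functions $\Delta\to T$
modulo left multiplication by a constant on each block, so
$n=|T|^{(t-1)k}$. An element fixing the constant function permutes
$\Delta$ and applies one automorphism of $T$ on each block.

Take a distinguishing colouring $\chi$ for $P$ with colours in $T^j$,
where $j\leq\log|P|/(tk\log|T|)+2$. Choose a pivot in each block. If
some colour is repeated in the block, let the pivot have such a colour.
Write $T=\langle x,y\rangle$. Take the constant function, and the two
functions equal to $x$, respectively $y$, on the pivots and to $1$
elsewhere. As $t\geq3$, an element $g$ fixing these three points
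permutes the pivots and involves only trivial automorphisms. So if $g$
fixes the point given by a function equal to $1$ on the pivots, then it
preserves that function. We add the following functions of this kind.
\begin{enumerate}
\item The $j$ functions giving the colours of the non-pivots.
\item One function which marks, in each block with a repeated colour,
  one non-pivot having the same colour as the pivot.
\item A further $\lceil j/(t-1)\rceil$ functions which record, in each
  block without a repeated colour, the $j$ entries of the colour of the
  pivot. These are written on the non-pivots in the order of their
  colours, for a fixed ordering of $T^j$.
\end{enumerate}
An element fixing all these points preserves $\chi$ and is therefore
trivial. Hence
\[b(G)\leq\frac{jt}{t-1}+5\leq\frac{\log|P|}{\log n}+8.\]
This completes the proof of Theorem~\ref{structure}.

\section{Product actions}
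We turn to the two remaining families. Let $K\trianglelefteq
H\leq\sym(\Gamma)$ and $K^k\leq G\leq H\wr S_k$, let the image $S$ of
$G$ in $S_k$ be transitive, and put $n=|\Gamma|^k$. Fix $m\leq n$. An
$m$-tuple of points of $\Gamma^k$ is the same as a sequence
$(\beta_1,\ldots,\beta_k)$ of \emph{components} $\beta_i\in\Gamma^m$.
Let $\RR\subseteq\Gamma^m$ be the set of bases for $K$. The components
of a base for $G$ lie in $\RR$.

The \emph{type} of $\beta\in\RR$ is the subgroup $H_\beta K$. We say
that $\beta'\in\RR$ \emph{dominates} $\beta$ if
$H_{\beta'}\leq H_\beta K$. Two tuples are \emph{equivalent} if they
lie in the same $H$-orbit.

\begin{lem}\label{replace}
  Let $(\beta_i)$ be a base for $G$ and let $\beta_i'$ dominate
  $\beta_i$ for each $i$. If the colouring of $i$ by the $H$-orbit of
  $\beta_i'$ is distinguishing for $S$, then $(\beta_i')$ is a base for
  $G$.
\end{lem}
\begin{proof}
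  An element $g$ fixing $(\beta_i')$ preserves the colouring, so it
  lies in $H^k$. Its $i$th entry lies in $H_{\beta_i}K$. Hence $gx$
  fixes $(\beta_i)$ for some $x\in K^k\leq G$. Thus $g\in K^k$, and so
  $g=1$.
\end{proof}

\begin{prop}\label{product}
  Let $a$ be a constant with $|H:K|\leq|\Gamma|^a$, and suppose that
  the following hold.
  \begin{enumerate}
  \item[(A)] Every $\beta\in\RR$ is dominated by at least
    $|\RR|/|\Gamma|^a$ tuples.
  \item[(B)] If $k<m$, then in time polynomial in $n$ one can list
    either representatives of the $H$-orbits on $\RR$, or a set
    $\Lambda\subseteq\RR$ such that every $\beta\in\RR$ is dominated by
    $k$ pairwise inequivalent members of $\Lambda$, and can tell which
    of the two has been listed.
  \end{enumerate}
  Then in time polynomial in $n$ one can decide whether $G$ has a base
  of size $m$, and find one if it does.
\end{prop}
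\begin{proof}
  We may assume that $\RR\neq\emptyset$. Let $J_1,\ldots,J_M$ be the
  types that are minimal under inclusion. A tuple dominating one of
  type $J_u$ has type $J_u$. So by (A) there are at least
  $|\RR|/|\Gamma|^a$ tuples of each minimal type, and
  $M\leq|\Gamma|^a$. There are thus at most $n^a$ ways to assign a
  minimal type to each coordinate. In each case below we test
  polynomially many tuples, and one of them is a base if any base of
  size $m$ exists.

  Suppose first that (B) provides a set $\Lambda$. It contains $k$
  inequivalent tuples of each minimal type, and the $J_u$ are the
  minimal types occurring in $\Lambda$. For each assignment of minimal
  types, choose greedily $k$ pairwise inequivalent components of the
  assigned types, and test the result. Lemma~\ref{replace} shows that
  this suffices.

  Otherwise we have representatives $\gamma_1,\ldots,\gamma_R$ of the
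  $H$-orbits on $\RR$. They come from (B) if $k<m$, and from listing
  $\Gamma^m$, which has at most $n$ elements, if $k\geq m$. Applying a
  transversal of $K$ in $H$, we obtain representatives of all
  $K$-orbits on $\RR$, together with their types. Every $H$-orbit on
  $\RR$ has size between $|K|$ and $|H|$. So the tuples of type $J_u$
  meet at least $R/|\Gamma|^{2a}$ of these orbits. Compute a
  distinguishing colouring $\chi$ for $S$ with $D(S)$ colours, by
  Corollary~\ref{colour}.

  If $R\geq D(S)|\Gamma|^{3a}$, then we can choose greedily a tuple
  $\beta_{u,v}$ of type $J_u$ for every $u$ and every colour $v$, so
  that all these tuples are pairwise inequivalent. For each assignment
  $i\mapsto u(i)$ test the tuple with components
  $\beta_{u(i),\chi(i)}$. Again Lemma~\ref{replace} applies.

  There remains the case $R<48|S|^{1/k}|\Gamma|^{3a}$. Let $(\beta_i)$
  be a base for $G$, and let $f(i)$ be the number of the $H$-orbit of
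  $\beta_i$. The preimage in $G$ of the stabilizer $S_f$ has order at
  least $|K|^k|S_f|$. It has a regular orbit on the product of the
  $H$-orbits of the $\beta_i$, a set of size at most $|H|^k$. Hence
  $|S_f|\leq|H:K|^k\leq n^a$. Regard $f$ as a tuple of
  $\lceil\log R\rceil$ subsets of $\{1,\ldots,k\}$. By
  Lemma~\ref{search} we can list representatives of the $S$-orbits of
  colourings with $|S_f|\leq n^a$. This takes polynomial time, because
  \[n^a(2R)^k/|S|\leq96^kn^{4a}\qquad\text{and}\qquad2^k\leq n.\]
  Up to the action of $G$, every base has one of the listed colourings
  $f$, and its $i$th component is one of our representatives of the
  $K$-orbits inside the $H$-orbit of $\gamma_{f(i)}$. For each $f$
  there are at most $|H:K|^k\leq n^a$ such tuples, and we test them
  all.
\end{proof}

\section{Groups of classical type}
\begin{prop}\label{classical}
  Let $(H,K,\Gamma)$ be of classical type, with $N$, its form and the
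  description of $\Gamma$ given explicitly. Then the hypotheses of
  Proposition~\ref{product} hold for an absolute constant $a$.
\end{prop}
\begin{proof}
  In all three cases $|F|^{sd/2}\leq|\Gamma|\leq|F|^{sd}$. For (C1) the
  lower bound follows by counting the frames $e+Xf+y$ of the right
  shape, where $e,f$ is a hyperbolic pair of frames and $y$ is an
  arbitrary frame orthogonal to both. It follows that
  $|N|\leq|\Gamma|^2$ and $|H:K|\leq|\Gamma|^{O(1)}$.

  We describe the points of $\Gamma$ by frames. In case (C1) let $\tau$
  be the shape of a basis of a member of $\Gamma$; an independent frame
  of shape $\tau$ then spans a point of $\Gamma$. In case (C2) frames
  are points, and we put $\tau=0$. In both cases put $m'=m$.

  In case (C3) fix $\kappa\in\Gamma$. As $K$ is transitive on $\Gamma$
  and types are constant on $K$-orbits, it suffices to dominate tuples
  which begin with $\kappa$, and we shall do so by tuples which begin
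  with $\kappa$. Give $N$ the quadratic form $\kappa$, and put $m'=m-1$
  and $\tau=0$. Every point of $\Gamma$ has the form
  $\kappa_v=\kappa+(v,\cdot)^2$ for a unique $v\in N$, and
  $\kappa_v\in\Gamma$ whenever $\kappa(v)=0$. The stabilizer $H_\kappa$
  is induced by semisimilarities $g$ of $\kappa$ with $\lambda=1$, and
  such a $g$ maps $\kappa_v$ to $\kappa_{gv}$. So the remaining $m'$
  points are again described by frames.

  Let $\beta\in\RR$. Its $m'$ frames lie in a subspace $U$ of rank
  $r=\min(d,m's)$. A subspace of rank $d-3$ is fixed pointwise by a
  non-trivial transvection or Siegel transformation, which induces a
  non-trivial element of $K$. Hence $r\geq d-2$. In particular
  $\RR=\emptyset$ if $m's\leq d-3$, and we assume from now on that
  $m's\geq d-2$. Put $m_0=\lceil r/s\rceil\leq m'$.

  Let $\beta'$ be any tuple whose first $m_0$ frames have shape $\tau$
  and are rigid for $U$. We claim that $H_{\beta'}\leq H_\beta$. In
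  case (C1), an element of $H_{\beta'}$ is induced by a map which is
  scalar on $U$, so it fixes $\beta$. In case (C2), if
  $x\mapsto h\,g(x)$ fixes $\beta'$, then $g$ acts on $U$ as a scalar
  $\mu$ and $h=\mu^{-1}I$, so every frame in $U$ is fixed. In case (C3)
  the map $g$ is scalar on $U$ and fixes a non-zero vector of $U$, so
  it is trivial on $U$. This proves the claim. Thus $\beta'$ lies in
  $\RR$ and dominates $\beta$.

  Each point of $\Gamma$ arises from at most $|F|^{s^2}$ frames, and
  $|\Gamma|^{m_0}\leq|F|^{d(d+s)}$. By Lemma~\ref{frames}(1), the
  tuples $\beta'$ therefore form a proportion at least
  $|F|^{-O(sd)}\geq|\Gamma|^{-O(1)}$ of $\Gamma^m$. This proves (A).

  For (B), run through all subspaces $U$ of rank $r$; there are at most
  $|N|^2$ of them. For each $U$ use the tuples of
  Lemma~\ref{frames}(2), and let each of the remaining $m'-m_0$ frames
  be a copy of the first frame or of the second. Since $H$ (in case
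  (C3), $H_\kappa$) preserves orthogonality and equality, this gives
  $2^{m'-11}$ pairwise inequivalent tuples. As $m'\geq c-2$, this
  number exceeds $m$, and so exceeds $k$. Construct $k$ of these tuples
  for each $U$, and let $\Lambda$ consist of those which lie in $\RR$.
\end{proof}

\section{Groups of subset type}
Let $K=A_t$ and $H\leq S_t$ act on the set $\Gamma$ of $r$-subsets,
where $r<t/2$. An element of $\Gamma^m$ is a $t\times m$ zero-one
matrix with all column sums equal to $r$. The \emph{defect} of a matrix
with $t$ rows is $t$ minus the number of its distinct rows. The bases
for $S_t$ are the tuples of defect $0$, and $\RR$ consists of the
tuples of defect at most $1$.

The \emph{weight} of a zero-one vector or matrix is the number of its
entries equal to $1$. Let $w_u(x)$ be the least total weight of $x$
distinct vectors in $\{0,1\}^u$, with $w_u(x)=\infty$ if $x>2^u$. This
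is easily computed from binomial coefficients. We use two standard
operations, which also underlie the determination of $b(S_t)$ in
\cite{dVRD}.

\emph{Lowering.} Suppose that a set of $x$ vectors in $\{0,1\}^u$ has
total weight greater than $w_u(x)$. Then for some $i$ it contains a
vector of weight $i+1$ and omits a vector of weight $i$. Exchanging the
two lowers the total weight by $1$. Consequently every integer from
$w_u(x)$ to $ux-w_u(x)$ is the total weight of $x$ distinct vectors.

\emph{Switching.} Suppose that one column of a matrix has a larger sum
than another. Then some vector with entries $(1,0)$ in these two
columns occurs as a row more often than the vector obtained from it by
changing them to $(0,1)$. Making this change in one such row does not
increase the defect.

\begin{lem}\label{extend}
  Let $\alpha\in\Gamma^{m-u}$ have classes of equal rows of sizes
  $t_1,\ldots,t_e$. Then $\alpha$ extends to an $m$-tuple of defect $0$
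  if and only if $\sum_iw_u(t_i)\leq ur$. It extends to an $m$-tuple of
  defect at most $1$ if and only if this inequality holds after one of
  the $t_i$ is decreased by $1$.
\end{lem}
\begin{proof}
  The conditions are clearly necessary. Conversely, let $W\leq ur$ be
  the sum in question. Extend the rows of each class by distinct
  vectors of length $u$. In the second case leave out one row of the
  chosen class and extend it arbitrarily. By lowering, the total weight
  of the new columns can be any integer from $W$ to $ut-W$. Since
  $2r<t$, it can be $ur$. Switching between the new columns now makes
  all their sums equal to $r$.
\end{proof}

\begin{lem}\label{repair}
  If $\Gamma^m$ contains a tuple of defect $0$, then such tuples form a
  proportion at least $|\Gamma|^{-O(1)}$ of $\RR$.
\end{lem}
\begin{proof}
  We turn every tuple of defect $1$ into one of defect $0$, in such a
  way that each result arises at most $|\Gamma|^{O(1)}$ times.

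  If $m\geq t$, then one of the first $t$ columns splits no class of
  rows formed by the columns before it. Replace it by a column which
  separates the two equal rows. Each result arises at most
  $t|\Gamma|\leq|\Gamma|^2$ times.

  Let $m<t$ and put $L=\lfloor\log r\rfloor+2$. Some vector within
  Hamming distance $L$ of the repeated row is not a row. If $m\leq L$,
  this holds because $t\leq2^m$. If $m>L$, it holds because a subcube
  of dimension $L$ contains $2^{L-1}>r$ vectors with a $1$ in a common
  position. Replace one copy of the repeated row by such a vector. The
  rows are now distinct, and the total weight differs from $mr$ by at
  most $L$.

  We correct the total weight in at most $L$ steps, keeping the rows
  distinct. Each step changes one row, so all column sums remain at
  most $r+L+1$. If the weight is too small, then some column has sum
  less than $t/2$, and some $0$ in that column can be changed to $1$.
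  If the weight is too large and some $1$ can be changed to $0$, we
  change it. If no $1$ can be changed, then the set of rows is closed
  downwards. A row of weight $i$ then forces a column sum of at least
  $2^{i-1}$, so all rows have weight $O(L)$. The total weight exceeds
  $mr\geq w_m(t)$, so we can apply lowering, which changes $O(L)$
  entries.

  So far $O(L^2)$ entries have been changed. Hence $O(L^2)$ switches
  restore all column sums to $r$. The resulting tuple has defect $0$
  and differs from the original one in $O(L^2)$ entries, so it arises
  at most $t^{O(L^2)}$ times. Finally $|\Gamma|\geq(t/r)^r$ and
  $L^2\log t=L^2\log(t/r)+L^2\log r=O(r\log(t/r))$.
\end{proof}

\begin{prop}\label{subset}
  Let $(H,K,\Gamma)$ be of subset type, with the points of $\Gamma$
  given as subsets. Then the hypotheses of Proposition~\ref{product}
  hold for an absolute constant $a$.
\end{prop}
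\begin{proof}
  Let $\mathcal D$ be the set of tuples of defect $0$ if $H=S_t$ and
  such tuples exist. Otherwise let $\mathcal D=\RR$. Every member of
  $\mathcal D$ dominates every member of $\RR$, so (A) follows from
  Lemma~\ref{repair}.

  Consider the tree in which the children of a tuple $\alpha$ are its
  extensions by representatives of the $H_\alpha$-orbits on $\Gamma$.
  By Lemma~\ref{extend} we can decide whether a node has a descendant
  in $\mathcal D$, and whether it has one in $\RR$. So a depth-first
  search lists representatives of the $H$-orbits on either set, taking
  polynomial time for each representative. If $\mathcal D$ contains at
  least $k$ orbits, let $\Lambda$ consist of $k$ representatives.
  Otherwise $\RR$ contains at most $k|\Gamma|^{O(1)}$ orbits, by
  Lemma~\ref{repair}, and we list them all. This proves (B).
\end{proof}

\section{The algorithm}
We can now prove Theorems~\ref{main} and \ref{linear}. If the socle $V$
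of a primitive group is Abelian, then its minimal bases are obtained by
adding the zero vector to minimal bases for the irreducible point
stabilizer acting on $V$. So in both theorems we may assume that $G$ is
as in Theorem~\ref{structure}.

First apply Lemma~\ref{search} with $B=1$ to each
$m\leq\log|G|/\log n+C$ in increasing order. This takes polynomial
time, and the first base found has minimal size. If no base is found,
then $G$ belongs to one of the two families in Theorem~\ref{structure}.
We show how to make the structure explicit.

Let $G$ be a linear group. By Section~\ref{sec:imprim} it has a normal
subgroup $Q_1\times\cdots\times Q_k$, and $U_i=[V,Q_i]$. Every other
component of $G$ centralizes the $Q_i$, so it lies in $GL_s(F)^k$ and
its simple quotient is smaller than $T$. Hence the $Q_i$ are the
components with the largest simple quotients, and they can be computed.
We find the irreducible $Q_1$-submodules of $U_1$ by spinning each
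vector. The ring $F$, the form on $N$ and an isomorphism
$U_1\cong N^s$ are then obtained by solving linear equations.

Let $G$ have non-Abelian socle $K_1\times\cdots\times K_k$. The orbits
of the $K_i$ through a point, identified with each other by elements of
its stabilizer, give the product decomposition and the group $H$. Since
$t\geq c$ or $d\geq cs$, we have $|K|>|\Gamma|^8$, so
Theorem~\ref{known}(6) provides the natural action of $K$. In the
classical case the natural module has size at most $|\Gamma|^2$, and we
find its form by linear algebra, adjoining the dual module if $K$ is a
linear group. A point $\omega\in\Gamma$ is then identified as follows.
For subset type it is the shorter orbit of $K_\omega$. In case (C1) it
is the subspace spanned by the vectors which generate a
$K_\omega$-submodule of dimension less than $d/2$, computed separately
in the natural module and in its dual if $K$ is linear. In case (C3) it
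is the $K_\omega$-invariant quadratic form polarizing to $(\ ,\ )$.

By Propositions~\ref{classical} and \ref{subset},
Proposition~\ref{product} now applies to every $m\leq n$. We run it for
$m=1,2,\ldots$ in turn. The first base found has size $b(G)$, and the
total time is polynomial in $n$. \qed

\begin{thebibliography}{99}
\bibitem{BC} R.F.~Bailey and P.J.~Cameron, Base size, metric dimension
  and other invariants of groups and graphs, \emph{Bull. London Math.
  Soc.} \textbf{43} (2011), 209--242.
\bibitem{Bl} K.D.~Blaha, Minimum bases for permutation groups: the
  greedy approximation, \emph{J. Algorithms} \textbf{13} (1992),
  297--306.
\bibitem{BH} T.C.~Burness and H.Y.~Huang, On base sizes for primitive
  groups of product type, arXiv:2202.02816.
\bibitem{Ca} P.J.~Cameron, \emph{Permutation Groups}, Cambridge
  University Press, 1999.
\bibitem{dVRD} C.~del Valle and C.M.~Roney-Dougal, The base size of the
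  symmetric group acting on subsets, arXiv:2308.04360.
\bibitem{DHM} H.~Duyan, Z.~Halasi and A.~Mar\'oti, A proof of Pyber's
  base size conjecture, \emph{Adv. Math.} \textbf{331} (2018),
  720--747.
\bibitem{Fa} J.B.~Fawcett, The base size of a primitive diagonal group,
  \emph{J. Algebra} \textbf{375} (2013), 302--321.
\bibitem{HLM} Z.~Halasi, M.W.~Liebeck and A.~Mar\'oti, Base sizes of
  primitive groups: bounds with explicit constants, \emph{J. Algebra}
  \textbf{521} (2019), 16--43.
\bibitem{HM} Z.~Halasi and A.~Mar\'oti, The minimal base size for a
  $p$-solvable linear group, \emph{Proc. Amer. Math. Soc.}
  \textbf{144} (2016), 3231--3242.
\bibitem{Hu} H.Y.~Huang, Base sizes of primitive groups of diagonal
  type, arXiv:2303.14290.
\bibitem{HRD} H.Y.~Huang and C.M.~Roney-Dougal, Greedy bases and
  relational complexity of diagonal type groups, arXiv:2605.16032.
\bibitem{JP} A.~Jaikin-Zapirain and L.~Pyber, Random generation of
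  finite and profinite groups and group enumeration, \emph{Ann. of
  Math.} \textbf{173} (2011), 769--814.
\bibitem{Ka} W.M.~Kantor, Sylow's theorem in polynomial time, \emph{J.
  Comput. System Sci.} \textbf{30} (1985), 359--394.
\bibitem{KLu} W.M.~Kantor and E.M.~Luks, Computing in quotient groups,
  \emph{Proc. 22nd ACM Symposium on Theory of Computing} (1990),
  524--534.
\bibitem{KL} P.~Kleidman and M.~Liebeck, \emph{The Subgroup Structure
  of the Finite Classical Groups}, Cambridge University Press, 1990.
\bibitem{LL} M.~Lee and M.W.~Liebeck, Bases of quasisimple linear
  groups, arXiv:1802.06973.
\bibitem{Li} M.W.~Liebeck, On minimal degrees and base sizes of
  primitive permutation groups, \emph{Arch. Math.} \textbf{43} (1984),
  11--15.
\bibitem{LPS} M.W.~Liebeck, C.E.~Praeger and J.~Saxl, On the
  O'Nan--Scott theorem for finite primitive permutation groups,
  \emph{J. Austral. Math. Soc. Ser. A} \textbf{44} (1988), 389--396.
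\bibitem{LS1} M.W.~Liebeck and A.~Shalev, Simple groups, permutation
  groups, and probability, \emph{J. Amer. Math. Soc.} \textbf{12}
  (1999), 497--520.
\bibitem{LS2} M.W.~Liebeck and A.~Shalev, Bases of primitive linear
  groups, \emph{J. Algebra} \textbf{252} (2002), 95--113.
\bibitem{MS} G.~Mecenero and P.~Spiga, A formula for the base size of
  the symmetric group in its action on subsets, arXiv:2308.02337.
\bibitem{PS} C.E.~Praeger and J.~Saxl, On the orders of primitive
  permutation groups, \emph{Bull. London Math. Soc.} \textbf{12}
  (1980), 303--307.
\bibitem{Se} \'A.~Seress, The minimal base size of primitive solvable
  permutation groups, \emph{J. London Math. Soc.} \textbf{53} (1996),
  243--255.
\bibitem{SeB} \'A.~Seress, \emph{Permutation Group Algorithms},
  Cambridge University Press, 2003.
\end{thebibliography}

\end{document}
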